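\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Qs}{Q^s_{\backslash 1}}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\title{\textbf{A Short Proof of the Determinantal Formula\\ for the Likelihood Ideal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kahle, Schenck, Sturmfels and Wiesmann described the minimal generators of the
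likelihood ideal of a strict normal crossing arrangement as a linear form and
maximal minors of one matrix. We give a short proof, based on an explicit
system of parameters and Saito's division lemma. It needs no free resolutions
and no intersection theory, and it covers hyperplanes at the same time.
The formula holds for every such arrangement when the ideal is defined by
saturating the likelihood equations. For the vanishing ideal of the likelihood
correspondence it can fail. We determine exactly when the saturated ideal is
prime, in which case the two ideals agree.
\end{abstract}

\section{Introduction}

Critical points of products of powers of polynomials arise in statistics,
in physics, and in the theory of arrangements. Their equations are rational
functions. To solve them by algebraic methods, one must clear denominators
without creating new solutions. This note is about the formula in \cite{KSSW}
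that does this when the polynomials define transversal hypersurfaces.

Let $f_1,\ldots,f_m\in\CC[x_1,\ldots,x_n]$ be homogeneous of positive degrees
$d_1,\ldots,d_m$, where $m>n\geq 2$. They define an arrangement $\cA$ in
$\PP^{n-1}$. Put $f=f_1\cdots f_m$ and $S=\CC[s_1,\ldots,s_m,x_1,\ldots,x_n]$.
The log-likelihood function $\sum_i s_i\log f_i$ has the partial derivatives
\[
 g_j\,=\,\sum_{i=1}^m\frac{s_i}{f_i}\frac{\partial f_i}{\partial x_j}
 \,\in\,S_f\qquad (j=1,\ldots,n).
\]
By Euler's relation, $x_1g_1+\cdots+x_ng_n$ is the linear form
\[
 e\,=\,d_1s_1+\cdots+d_ms_m .
\]

\begin{definition}
The \emph{likelihood ideal} is $I_\cA=\langle g_1,\ldots,g_n\rangle S_f\cap S$.
Write $F=(f_1,\ldots,f_m)$. The \emph{likelihood correspondence} $\cL_\cA$ is the
closure in $\PP^{m-1}\times\PP^{n-1}$ of the set of common zeros $(s,x)$ of the
$g_j$ such that $f(x)\neq0$ and $F(x)$ is a smooth point of
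$\overline{F(\CC^n)}$. Its vanishing ideal is denoted $I(\cL_\cA)$.
\end{definition}

The article \cite{KSSW} treats these two ideals as one. It introduces the
likelihood ideal as $I(\cL_\cA)$ in its Definition~1.1, and it describes it as
$I_\cA$ in the proof, at equation~(11). We keep them apart because of
Example~\ref{ex:fermat} below.

\begin{definition}
The arrangement $\cA$ is \emph{strict normal crossing (SNC)} if, for every
$x\in\CC^n\backslash\{0\}$, the gradients $\nabla f_i(x)$ of those $f_i$ that
vanish at $x$ are linearly independent.
\end{definition}

This is the Jacobian form of the smoothness condition in
\cite[Definition~1.2]{KSSW}. We do not need the $f_i$ to be irreducible. The
gradients in question all annihilate $x$, by Euler's relation. Hence at most
$n-1$ of the $f_i$ vanish at any $x\neq0$.

The main theorem of Kahle, Schenck, Sturmfels and Wiesmann
\cite[Theorems~2.1 and~2.3]{KSSW} lists minimal generators for the likelihood
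ideal of an SNC arrangement. For hyperplanes, its precursors are the work of
Cohen, Denham, Falk and Varchenko \cite{CDFV} on critical sets, and the
resolutions of Rose--Terao \cite{RT} and Yuzvinsky \cite{Yuz}. See \cite{BRST}
for nonlinear versions of the latter results.

The proof in \cite{KSSW} uses the Buchsbaum--Rim and Eagon--Northcott complexes
and a vector bundle argument to compare the radicals of two ideals. It then
compares their multidegrees, by means of the Giambelli--Thom--Porteous formula
and the maximum likelihood degree formula of \cite{CHKS}.
We show directly that each $f_i$ is a nonzerodivisor modulo the proposed
generators. The key observation is that, on their zero set and away from $x=0$,
the equation $f_i=0$ forces $s_i=0$. Chaining these implications shows that
\[
 f_1,\quad s_1-f_2,\quad s_2-f_3,\quad\ldots,\quad s_{m-1}-f_m
\]
cut that zero set down to the origin. One application of a lemma of Saito
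\cite{Saito} then gives both generation and minimality. We include the short
proof of that lemma, and we assume no result from \cite{KSSW}.

The following example shows that the choice of ideal matters.

\begin{example}[Four Fermat cubics]\label{ex:fermat}
Let $n=3$, $m=4$ and $f_i=x_1^3+i\,x_2^3+i^2x_3^3$ for $i=1,2,3,4$. These curves
are smooth, hence irreducible. A point $x\neq0$ lies on at most two of them,
because $f_i(x)$ is a nonzero polynomial of degree at most two in $i$. A point
on any of them has at least two nonzero coordinates. At such a point, any two
of the gradients $3(x_1^2,\,i\,x_2^2,\,i^2x_3^2)$ are independent. So $\cA$ is
SNC. We have
\[
 g_j\,=\,3x_j^2\,\sum_{i=1}^4 i^{\,j-1}\frac{s_i}{f_i}\qquad(j=1,2,3).
\]
At a common zero with $x_1x_2x_3\neq0$, we get $\sum_i(i-2)(i-3)s_i/f_i=0$,
that is, $s_1/f_1+s_4/f_4=0$. Therefore
\[
 x_1x_2x_3\,(s_1f_4+s_4f_1)\,\in\,I(\cL_\cA).
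\]
This polynomial has degree $6$ in $x$. It is not a multiple of $e$, since it
does not involve $s_2$. The generators in \cite[Theorem~2.1]{KSSW} are $e$ and
minors of degrees $9$ and $10$ in $x$. Thus they do not generate $I(\cL_\cA)$.
\end{example}

So the theorem is false if it is read as a statement about $I(\cL_\cA)$ for all
SNC arrangements. We prove it for $I_\cA$, with no additional hypothesis.
Section~\ref{sec:main} contains the statements, and Section~\ref{sec:proof}
contains the entire proof. In Section~\ref{sec:prime} we characterize the
arrangements for which the formula yields a prime ideal, which is then
$I(\cL_\cA)$. Generic arrangements of any degrees are among them.

\section{Main Results}\label{sec:main}

Let $J=(\partial f_i/\partial x_j)$ be the $m\times n$ Jacobian matrix.
Following \cite{KSSW}, we consider
\[
 Q^s\,=\,\begin{pmatrix}\diag(f_1,\ldots,f_m)&J\\ s_1\ \cdots\ s_m&0\end{pmatrix}.
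\]
Removing the first column leaves a matrix $\Qs$ with $m+1$ rows and $N=m+n-1$
columns. We call its last $n$ columns the \emph{Jacobian columns}. A maximal
minor that uses $i$ of them is linear in $s$ and homogeneous of degree
$d_1+\cdots+d_m-i$ in $x$. This is seen term by term in the determinant.

Suppose that $\cA$ is SNC and that exactly $L$ of the $f_i$ are linear. Their
gradients span a space of dimension $\ell=\min(n,L)$. Indeed, for $L<n$ these
forms have a common zero $x\neq0$, so they are independent, and for $L\geq n$
they have no such zero. Fix a set $B$ of $\ell$ Jacobian columns on which these
gradients have rank $\ell$. If all $d_i\geq2$, then $B$ is empty.

\begin{theorem}\label{thm:main}
Let $\cA$ be SNC. The linear form $e$ and the $\binom{m+n-1-\ell}{n-2}$ maximal
minors of $\Qs$ that use all columns in $B$ form a minimal generating set
of~$I_\cA$. For $\max(2,\ell)\leq i\leq n$, exactly
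$\binom{n-\ell}{i-\ell}\binom{m-1}{i-2}$ of these minors have degree
$d_1+\cdots+d_m-i$ in $x$, namely those that use $i$ Jacobian columns.
\end{theorem}

The case $\ell=0$ is the formula in \cite[Theorem~2.1]{KSSW}, and the general
case is that in \cite[Theorem~2.3]{KSSW}. The passage from $I_\cA$ to the
variety $\cL_\cA$ is governed by the sets
\[
 U_r\,=\,\{\,x\in\CC^n\,:\,f(x)\neq0\ \text{ and }\ \rank J(x)=r\,\}.
\]
We give the empty set dimension $-\infty$.

\begin{theorem}\label{thm:prime}
For an SNC arrangement $\cA$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $I(\cL_\cA)$ is prime and has the minimal generators listed in
Theorem~\ref{thm:main};
\item[\rm(b)] $I_\cA$ is prime;
\item[\rm(c)] $\dim U_r<r$ for $r=1,\ldots,n-1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:generic}
These conditions hold for every SNC arrangement with at least $n$ hyperplanes.
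They also hold for generic $f_1,\ldots,f_m$ of any given degrees.
\end{corollary}

\section{The Relations among Maximal Minors}\label{sec:proof}

The \emph{grade} of an ideal in a Noetherian ring is the maximal length of a
regular sequence in it. The unit ideal has infinite grade. Besides Krull's
principal ideal theorem and Nakayama's lemma, we use two textbook facts.
The grade of a proper ideal drops by exactly one modulo a nonzerodivisor in
that ideal. In a Cohen--Macaulay ring, such as the coordinate ring of a
hypersurface, grade equals codimension. See
\cite[Proposition~1.2.10 and Corollary~2.1.4]{BH}.

Let $\omega_1,\ldots,\omega_p\in A^N$ be the rows of a matrix over a Noetherian
ring $A$. Its $p\times p$ minors are the coordinates of
$\omega=\omega_1\wedge\cdots\wedge\omega_p$. Let $\fa\subseteq A$ be the ideal
they generate, and write $\langle\omega_1,\ldots,\omega_p\rangle$ for the ideal
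generated by the rows in the exterior algebra $\bigwedge A^N$. The next lemma,
and the induction that proves it, are due to Saito \cite{Saito}.

\begin{lemma}[Saito]\label{lem:saito}
Let $\eta\in\bigwedge^kA^N$ with $k<\grade\fa$. If $\omega\wedge\eta=0$, then
$\eta\in\langle\omega_1,\ldots,\omega_p\rangle$.
\end{lemma}

\begin{proof}
We use induction on $p+k$, for all rings at once. If $p=0$ then $\omega=1$, and
if $k=0$ then $\fa$ contains a nonzerodivisor. In both cases $\eta=0$.

Let $p,k\geq1$. After inverting any one $p\times p$ minor, the $\omega_i$ are
part of a basis, and the claim follows by expanding $\eta$ in that basis. Hence
some power of $\fa$ multiplies $\eta$ into
$\langle\omega_1,\ldots,\omega_p\rangle$. If $\fa=A$, we are done. Otherwise we
choose a nonzerodivisor $a\in\fa$ and forms $\eta_i$ of degree $k-1$ with
\begin{equation}\label{eq:saito}
 a\,\eta\,=\,\omega_1\wedge\eta_1+\cdots+\omega_p\wedge\eta_p .
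\end{equation}
Multiplying by $\omega'=\omega_1\wedge\cdots\wedge\omega_{p-1}$ shows that
$\omega\wedge\eta_p=0$ over $A/\langle a\rangle$. In that ring, the image of
$\fa$ has grade greater than $k-1$. By induction,
$\eta_p-a\zeta\in\langle\omega_1,\ldots,\omega_p\rangle$ for some $\zeta$ of
degree $k-1$. Substituting into \eqref{eq:saito} gives
\[
 a\,(\eta-\omega_p\wedge\zeta)\,\in\,\langle\omega_1,\ldots,\omega_{p-1}\rangle .
\]
Since $a$ is a nonzerodivisor, $\omega'\wedge(\eta-\omega_p\wedge\zeta)=0$. The
coordinates of $\omega'$ generate an ideal containing $\fa$. By induction again,
$\eta-\omega_p\wedge\zeta\in\langle\omega_1,\ldots,\omega_{p-1}\rangle$.
\end{proof}

We now turn to arrangements. Let $K\subset S$ be the homogeneous ideal generated
by $e$ and all maximal minors of $\Qs$. The following computation also appears
in \cite[Lemma~3.11]{KSSW}.

\begin{lemma}\label{lem:local}
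The ideal $K$ is generated by $e$ and the maximal minors of $Q^s$. Moreover,
$KS_f=\langle g_1,\ldots,g_n\rangle S_f$.
\end{lemma}

\begin{proof}
Euler's relation gives
$Q^s\cdot(d_1,\ldots,d_m,-x_1,\ldots,-x_n)^T=(0,\ldots,0,e)^T$. So, modulo $e$,
the first column of $Q^s$ is an $S$-linear combination of the others. This
proves the first claim. Over $S_f$, row and column operations with the pivots
$f_i$ turn $Q^s$ into
\[
 \begin{pmatrix}\diag(f_1,\ldots,f_m)&0\\ 0&-g_1\ \cdots\ -g_n\end{pmatrix}.
\]
Its maximal minors generate $\langle g_1,\ldots,g_n\rangle S_f$, and this ideal
contains $e$.
\end{proof}

Here is the main step. Varieties are taken in the affine space $\CC^{m+n}$.

\begin{lemma}\label{lem:chain}
If $\cA$ is SNC, then $\dim V(K)\leq m$, and $\dim V(K,f_i)\leq m-1$ for all $i$.
\end{lemma}

\begin{proof}
Let $(s,x)\in V(K)$ with $x\neq0$. The rows of $Q^s$ are dependent at this point,
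so there is a nonzero vector $(y_0,y_1,\ldots,y_m)$ with
\[
 y_0s_i=y_if_i(x)\ \text{ for all } i,\qquad\text{and}\qquad
 \sum_{i=1}^m y_i\nabla f_i(x)=0 .
\]
If $y_0=0$, then the sum involves only indices $i$ with $f_i(x)=0$, which
contradicts SNC. Hence $y_0\neq0$, and so $f_i(x)=0$ implies $s_i=0$.

Now intersect $V(K)$ with the $m$ hypersurfaces
\begin{equation}\label{eq:chain}
 f_1=0,\quad s_1=f_2,\quad s_2=f_3,\quad\ldots,\quad s_{m-1}=f_m .
\end{equation}
At a point of the intersection with $x\neq0$, we would find
\[
 f_1=0\ \Rightarrow\ s_1=0\ \Rightarrow\ f_2=0\ \Rightarrow\ s_2=0\
 \Rightarrow\ \cdots\ \Rightarrow\ f_m=0 .
\]
This is impossible, as at most $n-1$ of the $f_i$ vanish at $x$. So $x=0$. Then
\eqref{eq:chain} and $e=0$ give $s=0$. The intersection is therefore the origin.

Every irreducible component of the cones $V(K)$ and $V(K,f_1)$ contains the
origin. It is cut down to that point by $m$, respectively $m-1$, equations.
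Krull's theorem gives the two bounds for $i=1$. By Lemma~\ref{lem:local}, the
ideal $K$ does not depend on the ordering of the pairs $(f_i,s_i)$, so the same
holds for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The entries of $\Qs$ lie in $T=\CC[s_2,\ldots,s_m,x_1,\ldots,x_n]$. Let
$M\subset T$ be its ideal of maximal minors. Then $S=T[e]$ and $S/K=T/M$. Let
$\omega_1,\ldots,\omega_{m+1}\in T^N$ be the rows of $\Qs$, and let $\omega$ be
their exterior product. We identify $\bigwedge^NT^N$ with $T$. Since
$N-(m+1)=n-2$, we have
\[
 M\,=\,\bigl\{\,\omega\wedge\eta\,:\,\eta\in{\textstyle\bigwedge^{n-2}}\,T^N\bigr\}.
\]
The hypersurface ring $T/\langle f_i\rangle$ has dimension $m+n-2$. By
Lemma~\ref{lem:chain}, the image of $M$ in this ring has codimension, and hence
grade, at least $n-1$. We apply Lemma~\ref{lem:saito} over $T/\langle f_i\rangle$
with $k=n-2$. For every $\eta\in\bigwedge^{n-2}T^N$, it says that
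\begin{equation}\label{eq:key}
 f_i \text{ divides } \omega\wedge\eta\quad\Longrightarrow\quad
 \eta\,=\,f_i\,\zeta+\sum_{j=1}^{m+1}\omega_j\wedge\eta_j
 \ \text{ for some } \zeta,\eta_j .
\end{equation}

\emph{Generation.} Suppose that $P\in T$ and $f_iP\in M$, say
$f_iP=\omega\wedge\eta$. By \eqref{eq:key} we have
$f_iP=f_i\,\omega\wedge\zeta$, so $P\in M$. Thus each $f_i$ is a nonzerodivisor
on $T/M=S/K$. With Lemma~\ref{lem:local}, this gives
\[
 K\,=\,KS_f\cap S\,=\,I_\cA .
\]

\emph{Minimality.} Let $\fm\subset T$ be the ideal of the origin, and let
$W\subset\CC^N$ be the span of the vectors $\omega_j(0)$. This is the span of the
gradients of the linear $f_i$, placed in the Jacobian columns. Consider the
surjective map
\[
 M\,\longrightarrow\,{\textstyle\bigwedge^{n-2}}(\CC^N/W),\qquad
 \omega\wedge\eta\,\longmapsto\,\text{the class of }\eta(0).
\]
It is well defined: if $\omega\wedge\eta=0$, then evaluating \eqref{eq:key} at
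the origin shows that the class of $\eta(0)$ is zero. Its kernel contains
$\fm M$. Conversely, suppose that $\eta(0)=\sum_j\omega_j(0)\wedge c_j$ with
constant forms $c_j$. Then $\eta'=\eta-\sum_j\omega_j\wedge c_j$ vanishes at the
origin, so $\omega\wedge\eta=\omega\wedge\eta'\in\fm M$. We conclude that
\[
 M/\fm M\,\simeq\,{\textstyle\bigwedge^{n-2}}(\CC^N/W).
\]
The unit vectors indexed by the columns outside $B$ form a basis of $\CC^N/W$.
If $\eta$ is a product of $n-2$ distinct such vectors, then $\omega\wedge\eta$
is, up to sign, the minor that omits those columns. By the graded Nakayama
lemma, these $\binom{N-\ell}{n-2}$ minors minimally generate $M$. As $e$ is a
variable over $T$, adjoining $e$ gives a minimal generating set of $K$.

Finally, such a minor uses $i$ Jacobian columns when it omits $n-i$ of the
$n-\ell$ Jacobian columns outside $B$, and $i-2$ of the first $m-1$ columns.
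There are $\binom{n-\ell}{i-\ell}\binom{m-1}{i-2}$ such choices.
\end{proof}

\section{Ramification and Primality}\label{sec:prime}

It remains to compare $I_\cA$ with $I(\cL_\cA)$. The equations $g_j$ are linear
in $s$, and we sort their solutions by the rank of this linear system. This is
a standard way to decide whether a symmetric algebra is a domain; compare
\cite{Hun,SV}.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
The ideal $I_\cA$ is prime if and only if the scheme
$Z=\Spec\bigl(S_f/\langle g_1,\ldots,g_n\rangle\bigr)$ is integral. This scheme
is cut out by $n$ equations in an open subset of $\CC^{m+n}$, and $\dim Z\leq m$
by Lemmas~\ref{lem:local} and~\ref{lem:chain}. So $Z$ is a complete intersection.
By the unmixedness theorem \cite[Theorem~2.1.6]{BH}, all its components have
dimension $m$, and none is embedded.

Let $Z_r$ be the part of $Z$ over $U_r$. Its fiber over $x$ is a linear space of
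dimension $m-r$, so
\begin{equation}\label{eq:strata}
 \dim Z_r\,=\,\dim U_r+m-r .
\end{equation}
In particular $\dim U_r\leq r$ for all $r$, so the open set $U_n$ is not empty.
Also, $U_0$ is empty by Euler's relation. The open subscheme $Z_n$ is a vector
bundle over $U_n$, hence integral. Therefore $Z$ is integral if and only if
$\dim Z_r<m$ for $r=1,\ldots,n-1$. By \eqref{eq:strata}, this shows that (b) and
(c) are equivalent.

Assume (b). Then $V(I_\cA)$ is the closure of $Z_n$, a vector bundle of positive
rank $m-n$ over a dense open subset of $\CC^n$. The conditions that $s\neq0$,
that $f(x)\neq0$, and that $F(x)$ is a smooth point of $\overline{F(\CC^n)}$ thus
hold on a dense subset of $V(I_\cA)$. Hence $I(\cL_\cA)=I_\cA$, and (a) follows
from Theorem~\ref{thm:main}. Conversely, (a) and Theorem~\ref{thm:main} give
$I_\cA=I(\cL_\cA)$, and hence (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
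If $\cA$ contains $n$ hyperplanes, then $J$ has rank $n$ everywhere, so (c)
holds. Next, generic arrangements are SNC by Bertini's theorem. For fixed
$x\neq0$, the linear map $(f_1,\ldots,f_m)\mapsto J(x)$ is onto the space of
$m\times n$ matrices. To see this, take $x=(1,0,\ldots,0)$ and use the monomials
$x_1^{d_i-1}x_j$. The matrices of rank $r$ have codimension $(m-r)(n-r)$. Hence so
do the tuples $(f_1,\ldots,f_m,x)$ with $x\neq0$ and $\rank J(x)=r$. For generic
$f_1,\ldots,f_m$ and $r<n$, the theorem on fiber dimension now gives
\[
 \dim U_r\,\leq\,n-(m-r)(n-r)\,\leq\,n-2(n-r)\,<\,r. \qedhere
\]
\end{proof}

We end by returning to Example~\ref{ex:fermat}. There, $U_2$ contains a dense
subset of each coordinate plane in $\CC^3$, so (c) fails. The primality
arguments in \cite[Lemma~3.9]{KSSW} and \cite[Lemma~2.4]{KKMSW} regard the
solution set as a vector bundle of rank $m-n$. Its fibers are larger wherever
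$J$ drops rank, and the SNC hypothesis allows this to happen on a hypersurface.
The proof in Section~\ref{sec:proof} never uses irreducibility, which is why it
applies to all SNC arrangements.

\end{document}
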